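\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{Minimum Cost Flow in the CONGEST Model\\ without Lewis Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a CONGEST network on $n$ nodes in which a Laplacian system can be solved in $T$ rounds. De Vos showed that a minimum cost maximum flow with integer costs and capacities at most $M$ can be computed exactly in $\Ot(\sqrt n\,T\log^3 M)$ rounds. The correctness of that algorithm rests on the linear programming method of Lee and Sidford and on their theory of Lewis weights. We give a short, self-contained proof of the same theorem. It uses an interior point method with a single loop: increase the weight of the arcs whose leverage score exceeds their weight, let all weights decay slightly, and take a Newton step. The analysis only needs upper bounds on effective resistances, and these follow from Thomson's principle by completing a square. We use no Lewis weights, no self-concordance, and no projection on a mixed norm ball.
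\end{abstract}

\section{Introduction}

In the CONGEST model~\cite{Peleg}, the $n$ nodes of a connected network of diameter $D$ work in synchronous rounds. Local computation is free, and a link carries $O(\log n)$ bits per round. For flow problems the network is the undirected graph underlying the input graph $G$. The endpoints of an arc know its cost and capacity, and have to output its flow.

Fast exact algorithms in this model reduce the flow problem to a sequence of Laplacian systems. De Vos~\cite{dV} showed that about $\sqrt n$ such systems suffice, however many arcs there are, by implementing the interior point method of Lee and Sidford~\cite{LS}. A complete proof along that route is long. It has to establish the existence and stability of Lewis weights, approximate them by an inner iteration, initialize them by a homotopy, and track them under noise. Each step also optimizes over a mixed norm ball, which needs a distributed algorithm of its own.

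Lewis weights are there to ensure two inequalities: the total weight is $\Ot(n)$, and the leverage score of each arc is at most a constant times its weight. In this paper we show that these inequalities can be maintained directly, without any target for the weights to follow.

\subsection{Our Results}

Let $T=T_{\mathrm{Laplacian}}(G)$ be the number of rounds needed for the following task. Given positive link weights with Laplacian $L$, and a vector $b$ whose entries sum to zero, compute $h$ with $\norm{h-L^+b}_L\le\frac12\norm{b}_{L^+}$. Here $L^+$ is the pseudoinverse and $\norm{h}_L^2=h^\top Lh$. The more accurate solver assumed in~\cite{dV} does this in particular. We take $M\ge2$, and $\Ot$ hides factors polylogarithmic in $n$.

\begin{theorem}\label{thm:flow}
Let $G=(V,E)$ be a directed graph with positive integer capacities and with integer costs, all of absolute value at most $M$. With high probability, a minimum cost maximum $s$-$t$ flow can be computed in the CONGEST model in
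\[
\Ot\big(\sqrt n\,(T+\log M)\log^2M\big)\le\Ot\big(\sqrt n\,T_{\mathrm{Laplacian}}(G)\log^3M\big)
\]
rounds.
\end{theorem}

The right-hand bound is the main theorem of~\cite{dV}, whose algorithm is randomized as well. It continues to hold if each solve is charged an extra factor $\log M$ for the length of its numbers. For $M=\poly(n)$, all our link weights are polynomially bounded. The solvers of~\cite{FGLPSY,ALHZG} then give $n^{1/2+o(1)}(\sqrt n+D)$ rounds in general, and $n^{1/2+o(1)}D$ rounds on, for example, planar and excluded-minor graphs.

We derive Theorem~\ref{thm:flow} from a solver for linear programs of the following form. Take a directed multigraph on $V$ with $m\ge n$ arcs, all along links of the network, with at least one and at most $O(1)$ arcs per link. Let $B\in\R^{m\times n}$ be its incidence matrix, let $u\in\Z^m_{>0}$ and $c\in\R^m$, and put $A=\diag(u)B$. The program is
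\begin{equation}\label{eq:LP}
\OPT:=\min\{c^\top x: A^\top x=0,\ \norm{x}_\infty\le\pi/2\}.
\end{equation}
Call $w\in\R^m$ a vector of \emph{initial weights} if $w\ge1/m$, $\norm{w}_1\le4n$, and the leverage scores of $\diag(w)^{-1/2}A$ are at most $w/2$. For flows, such weights can simply be written down.

\begin{theorem}\label{thm:LP}
Let $\Gamma\ge\max\{m,\norm{u}_\infty,\norm{c}_1\}$ with $\log\Gamma=O(m)$. Suppose that the endpoints of each arc know its entries of $u$, of $c$, and of a vector of initial weights. With high probability, \textsc{LPSolve} (Algorithm~\ref{alg}) takes $\Ot(\sqrt n\,(T+\log\Gamma)\log\Gamma)$ rounds and returns a vector within $\ell_\infty$-distance $1/\Gamma$ of a feasible point of~\eqref{eq:LP} of cost at most $\OPT+1/\Gamma$.
\end{theorem}

Theorem~\ref{thm:LP} takes the place of the more general LP theorem of~\cite{dV}, which we neither use nor reprove. Apart from linear algebra, our proofs rely on two outside facts: the Johnson--Lindenstrauss lemma and the integrality of flow polytopes.

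\subsection{Related Work}

\paragraph{Distributed Flow Algorithms}
Forster, Goranci, Liu, Peng, Sun, and Ye~\cite{FGLPSY} gave a CONGEST Laplacian solver and applied it to exact flow problems. Anagnostides et al.~\cite{ALHZG} made the solver faster on networks with good shortcuts. The Lee--Sidford method was implemented in the Broadcast Congested Clique by Forster and de Vos~\cite{FdV}, and then in CONGEST by de Vos~\cite{dV}. Both refer to~\cite{LS} for its correctness.

\paragraph{Interior Point Methods for Flow Problems}
Daitch and Spielman~\cite{DS} combined interior point methods with Laplacian solvers, and Lee and Sidford~\cite{LS} reduced the iteration count from about $\sqrt m$ to about $\sqrt n$. The closest earlier simplification is by van den Brand, Lee, Sidford, and Song~\cite{BLSS}. They describe the Lewis weight central path by leverage scores of a reweighted matrix, for programs without upper bounds on the variables. Van den Brand et al.~\cite{BLLSSSW} point out that this does not directly extend to two-sided constraints, such as capacities. Their method for that case uses regularized Lewis weights and higher-order smoothness of the barrier. Recent parallel and small-space flow algorithms~\cite{BGJV,BSW} build on this line of work.

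\paragraph{Ideas Taken from Earlier Work}
From~\cite{LS} we take the weighted central path, the trigonometric barrier, and the use of leverage scores to bound a Newton step entrywise. We also follow~\cite{LS} in limiting steps in both an $\ell_\infty$ and a weighted $\ell_2$ norm, and in absorbing estimation noise by a steep potential. The entrywise square of the projection matrix appears there and, earlier, in work of Vaidya~\cite{Vaidya}. Raising the weights of troublesome arcs goes back to~\cite{CKMST,Madry}, and one-sided leverage score conditions have been used for a fixed matrix, for instance in~\cite{JLS}. We estimate leverage scores as Spielman and Srivastava do~\cite{SS}. Expensive auxiliary arcs and randomly perturbed costs are standard~\cite{KS,DS,BLLSSSW}. What is new here, to our knowledge, is the weight update without a target and its one-sided analysis in Section~\ref{sec:step}.

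\section{Overview and Techniques}

This section is informal, and the proofs do not depend on it.

\subsection{LP Solver}

Each arc stores a weight $w_e>0$ and a scaled reduced cost $y_e$, which we view as one complex number $z_e=w_e+iy_e$. The primal variable is the angle $x_e=\arg z_e$, so the box constraint of~\eqref{eq:LP} always holds. (This is the centrality condition for the barrier $-w_e\ln\cos x_e$.) Newton steps keep $A^\top x$ close to zero. They use the conductances $w_e/|z_e|^2$. If $R_e$ is the resulting effective resistance of $e$, we call
\[
r_e=R_e/|z_e|^2
\]
the \emph{load} of $e$. It equals the leverage score of $e$ divided by $w_e$. As long as all loads are at most $2$, one Newton step can scale up the costs by a factor of roughly $1+\norm{w}_1^{-1/2}$.

To keep the loads small we \emph{boost} the arcs with $r_e\ge1$, multiplying their weights by $1+v_e$ for a small $v\ge0$. Leverage scores sum to at most $n$, so these arcs have total weight at most $n$. A slow decay of all weights therefore pays for the boosts and keeps $\norm{w}_1=\Ot(n)$.

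The difficulty is that a boost moves the current point, which can raise loads. Our main observation is that, to first order, it does not do so on average:
\begin{equation}\label{eq:idea}
\sum_e w_ev_e\cdot(\text{change in }\ln r_e)\le0 .
\end{equation}
This suggests the potential $\Phi=\sum_er_e^k/w_e$ with $k=\Theta(\log m)$, and a boost for which $w_ev_e$ is proportional to the term of $e$ in $\Phi$. By~\eqref{eq:idea} the numerators do no harm. The denominators grow, and this gain covers all error terms. So $\Phi$ stays polynomially bounded, which forces $r\le2$. Entries of $v$ that would be too large are clipped, and the terms of the clipped arcs decrease individually.

\subsection{Minimum Cost Flow}

We find the maximum flow value by binary search. For a given value, we add expensive arcs of large capacity along a spanning tree, such that filling every arc halfway meets the demands. This gives the form~\eqref{eq:LP}. It also gives initial weights, because the tree conducts so well that all other arcs have negligible leverage score. A random perturbation of the costs makes the optimum unique, so each arc can round its own value. The details are in Appendix~\ref{app:flow}.

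\section{A Distributed LP Solver}\label{sec:LP}

Here we prove Theorem~\ref{thm:LP}, except for the analysis of one iteration, which follows in Section~\ref{sec:step}.

\paragraph{Definitions and Set-Up}
Products, quotients, functions, and inequalities of vectors are entrywise. For a positive vector $w$ we write $\ip{f}{g}_w=\sum_ew_ef_eg_e$ and $\norm{f}_w^2=\sum_ew_e|f_e|^2$. We fix a sufficiently large constant $C$ and set
\[
k=\lceil C\log_2m\rceil,\qquad \eps=\frac1{Ck},\qquad \delta=\frac{2\eps^5}{\sqrt n}.
\]
Except in counts of rounds and bits, the constants hidden by $O(\cdot)$ do not depend on $C$.

A \emph{state} is a pair $(w,y)\in\R^m_{>0}\times\R^m$. Writing $A_e\in\R^n$ for row $e$ of $A$, we associate with it
\begin{gather*}
z=w+iy,\qquad x=\arg z=\arctan(y/w),\qquad d=w/|z|^2,\qquad L=A^\top\diag(d)A,\\
R_e=A_e^\top L^+A_e,\qquad \sigma=dR,\qquad r=\sigma/w=R/|z|^2,\qquad \phi=r^k/w,\qquad \Phi=\sum_e\phi_e .
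\end{gather*}
The matrix $L$ is a Laplacian on the network, in which arc $e$ contributes $u_e^2d_e$ to the weight of its link. The \emph{leverage scores} $\sigma$ of $\diag(\sqrt d)A$ form the diagonal of the orthogonal projection $\Pi=\diag(\sqrt d)AL^+A^\top\diag(\sqrt d)$. Hence $0<\sigma\le1$ and $\sum_e\sigma_e\le n$. Define $m\times m$ matrices $K$ and $N$ by
\[
K_{ej}=(\Pi_{ej})^2,\qquad N_{ej}=K_{ej}/\sigma_e .
\]
The matrix $K$ has nonnegative entries, and it is positive semidefinite by the Schur product theorem. Since $\Pi^2=\Pi$, each row of $N$ sums to $1$. We need four standard facts.

\begin{lemma}\label{lm:basic}
For all $h\in\R^n$ and $f,g\in\R^m$ the following hold.
\begin{enumerate}[(a)]
\item $|(Ah)_e|\le\sqrt{R_e}\,\norm{h}_L$.
\item $\norm{A^\top f}_{L^+}\le\norm{f}_{1/d}$ (Thomson's principle).
\item $\norm{Nf}_\infty\le\norm{f}_\sigma$, \ $\norm{Nf}_\sigma\le\norm{f}_\sigma$, \ and \ $|g^\top Kf|\le\norm{g}_\sigma\norm{f}_\sigma$.
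\item If $R'$ is defined from another positive vector $d'$, then $R'/R\le N(d/d')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Cauchy--Schwarz, as $A_e$ lies in the image of $L$. For (b), the left side equals $\norm{\Pi(f/\sqrt d)}_2$.

For (c), Jensen's inequality gives $(Nf)_e^2\le\sum_jN_{ej}f_j^2$. The first bound follows from $K_{ej}\le\sigma_e\sigma_j$, and the second from multiplying by $\sigma_e$ and summing. The third follows from $g^\top Kf=\ip{g}{Nf}_\sigma$.

For (d), the electrical flow $f=\diag(d)AL^+A_e$ satisfies $A^\top f=A_e$ and $f_j^2=R_eN_{ej}d_j$. Part (b) for $d'$ gives $R'_e\le\sum_jf_j^2/d'_j=R_e\sum_jN_{ej}d_j/d'_j$.
\end{proof}

\begin{definition}
A state is \emph{good} if
\[
\textup{(G1)}\ \ w\ge1/m\text{ and }\norm{w}_1\le n/\eps^2,\qquad
\textup{(G2)}\ \ \norm{A^\top x}_{L^+}\le\eps^4,\qquad
\textup{(G3)}\ \ r\le2 .
\]
\end{definition}

A good state yields a nearly optimal point once the costs have been scaled up enough.

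\begin{lemma}\label{lm:gap}
Let $(w,y)$ be good, and let $y+\tau c$ lie in the image of $A$ for some $\tau>0$. Then $\bar x:=x-\diag(d)AL^+A^\top x$ is feasible for~\eqref{eq:LP}, and
\[
c^\top\bar x\le\OPT+2\norm{w}_1/\tau,\qquad \norm{y}_1\le\tau\norm{c}_1+2\norm{w}_1 .
\]
\end{lemma}
\begin{proof}
We have $A^\top\bar x=0$. By Lemma~\ref{lm:basic}(a), (G2), and (G3),
\[
|\bar x-x|\le\eps^4d\sqrt R=\eps^4\sqrt r\,w/|z|\le w/|z|=\cos x\le\pi/2-|x| ,
\]
so $\bar x$ is feasible. If $y_e\ne0$, then $\pi/2-|x_e|=\arctan(w_e/|y_e|)\le w_e/|y_e|$. Therefore $y_e\bar x_e\ge|y_e||x_e|-w_e\ge\frac\pi2|y_e|-2w_e$ for every $e$. For any feasible $x^*$ we obtain
\[
-\tau c^\top x^*=y^\top x^*\le\tfrac\pi2\norm{y}_1\le y^\top\bar x+2\norm{w}_1=-\tau c^\top\bar x+2\norm{w}_1 .
\]
Both claims follow, the second because $|c^\top\bar x|\le\frac\pi2\norm{c}_1$.
\end{proof}

By a \emph{solve} we mean computing $L^+b$, for a given $b$ with $\norm{b}_{L^+}\le\poly(m)$, up to error $1/\poly(m)$ in the $L$-norm. Applying the solver to the residual halves the error, so a solve takes $O(\log m)$ calls. Global sums are computed on a fixed BFS tree. As in~\cite{dV}, we use that $D=\Ot(T)$.\footnote{To see this, take unit weights and send a unit current between two nodes at distance $D$. Some link halfway between them carries current at least $n^{-2}$. Its endpoints must output different values in a solve of relative error $n^{-3}$, but equal values if $b=0$. Telling the two inputs apart takes them $\Omega(D)$ rounds.}

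\paragraph{Computing Leverage Scores}
We use the following form of the Johnson--Lindenstrauss lemma.

\begin{theorem}[\cite{Ach}]\label{thm:JL}
Let $f\in\R^m$ and $0<\eta<1$, and let $\zeta_1,\dots,\zeta_\ell\in\{\pm1\}^m$ be independent and uniform. Then $\frac1\ell\sum_j(\zeta_j^\top f)^2$ differs from $\norm{f}_2^2$ by at most $\eta\norm{f}_2^2$, with probability at least $1-2\exp(-\ell\eta^2/12)$.
\end{theorem}

\begin{lemma}\label{lm:estimate}
In a good state, $\Ot(1)$ solves suffice to compute a vector $\tilde r$ that satisfies $r-\eps^2\le\tilde r\le r$ with high probability.
\end{lemma}
\begin{proof}
Row $e$ of $\Pi$ has squared norm $\sigma_e$. By Theorem~\ref{thm:JL} with $\ell=\Theta(\eps^{-4}\log m)$, with high probability $\frac1\ell\sum_j(\Pi\zeta_j)_e^2$ is within $\eps^2\sigma_e/8\le\eps^2w_e/4$ of $\sigma_e$ for all $e$. One endpoint of each arc draws its signs and sends them to the other. Each vector $\Pi\zeta_j$ then takes one solve, with right-hand side $A^\top(\sqrt d\,\zeta_j)$ of $L^+$-norm at most $\sqrt m$.

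The entries of $\Pi\zeta_j$ have absolute value at most $\sqrt m$, and an error $\beta$ in the solve changes each by at most $\beta$. With $\beta=\eps^2/(12m^2)$ the estimate changes by at most $\eps^2/(4m)\le\eps^2w_e/4$. We obtain $\tilde r_e$ by dividing the estimate by $w_e$ and subtracting $\eps^2/2$.
\end{proof}

\paragraph{Computing the Boost}
Given such a vector $\tilde r$, let $S=\{e:\tilde r_e\ge1\}$. On $S$ we have $r\ge1$, that is, $w\le\sigma$. In particular $\sum_{e\in S}w_e\le n$. For $\lambda\ge1$ define
\begin{equation}\label{eq:boost}
\tilde v_e=\min\Big\{\eps^2,\ \frac{\tilde r_e^{\,k}}{\lambda w_e^2}\Big\}\quad\text{for }e\in S,\qquad \tilde v_e=0\quad\text{for }e\notin S .
\end{equation}

\begin{lemma}\label{lm:boost}
In a good state, $\Ot(D)$ rounds suffice to find $\lambda\ge1$ such that $\norm{\tilde v}_w\le\eps^3$, and such that $\lambda=1$ or $\norm{\tilde v}_w\ge\eps^3/3$.
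\end{lemma}
\begin{proof}
For $\lambda=1,2,4,\dots$, sum the terms $w_e\tilde v_e^2\le1$ over the BFS tree, each rounded up to a multiple of $\eps^6/(2m)$. Stop as soon as the sum is at most $\eps^6$. Since $\tilde v\le2^km^2/\lambda$, this takes $\Ot(1)$ trials. A rejected value has $\norm{\tilde v}_w^2>\eps^6/2$, and doubling $\lambda$ divides this quantity by at most $4$.
\end{proof}

\paragraph{Algorithm}
The complete method is Algorithm~\ref{alg}. The vector $a$ is the relative change of the weights. It consists of the boost and a decay towards $1/m$.

\begin{algorithm}[ht]
\caption{\textsc{LPSolve}$(A,c,w,\Gamma)$}\label{alg}
$\tau\gets\eps^4/(2m\Gamma)$ and $y\gets-\tau c$.\\
\While{$\tau<2n\Gamma/\eps^2$}{
Compute $\tilde r$ by Lemma~\ref{lm:estimate} and $\tilde v$ by Lemma~\ref{lm:boost}.\\
$a\gets\tilde v-\delta+\delta/(mw)$.\\
Compute $h$ with $\norm{h-L^+b}_L\le\eps^5$, where $b=A^\top\big(d\,y\,(a-\delta)-x\big)$.\label{line:newton}\\
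$w\gets(1+a)w$, \ $y\gets(1+\delta)y+Ah$, \ and \ $\tau\gets(1+\delta)\tau$.
}
\Return{$\bar x=x-\diag(d)AL^+A^\top x$, \textup{computed up to entrywise error $1/\Gamma$.}}
\end{algorithm}

Primes denote quantities after an iteration. The next lemma is proved in Section~\ref{sec:step}.

\begin{lemma}\label{lm:step}
Suppose that an iteration starts in a good state and that $r-\eps^2\le\tilde r\le r$. Then the new state satisfies \textup{(G1)} and \textup{(G2)}, and $\Phi'\le\Phi+3m^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
The loop has $J=O(\delta^{-1}\log(\Gamma/\eps))=\Ot(\sqrt n\log\Gamma)$ iterations. As $\log\Gamma=O(m)$, we have $J\le(Cm)^{O(1)}$. Each iteration draws fresh signs, so by a union bound we may assume that Lemma~\ref{lm:estimate} succeeds whenever the state is good.

\emph{The first state is good.} Condition (G1) holds by assumption. We have $\norm{y}_1\le\eps^4/(2m)$, so $|y|\le w$ and $d\ge1/(2w)$. Since $|x|\le|y|/w$, this gives $\norm{x}_{1/d}^2\le2m\norm{y}_2^2\le\eps^8$, and (G2) follows from Lemma~\ref{lm:basic}(b). The state $(w,0)$ has conductances $1/w$ and loads at most $1/2$. Passing to $(w,y)$ at most doubles $R$, by Lemma~\ref{lm:basic}(d), and does not decrease $|z|$. Hence $r\le1$ and $\Phi\le m^2$.

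\emph{Every state is good.} Suppose that all earlier states are good. By Lemma~\ref{lm:step} the current one satisfies (G1), (G2), and $\Phi\le3m^2(J+1)$. For large $C$, condition (G3) follows from
\[
r_e^k\le w_e\Phi\le(n/\eps^2)\cdot3m^2(J+1)\le(Cm)^{O(1)}\le m^C\le2^k .
\]
The updates keep $y+\tau c$ in the image of $A$. By Lemma~\ref{lm:gap}, the final $\bar x$ is feasible and has cost at most $\OPT+1/\Gamma$.

\emph{Round complexity.} Both endpoints of an arc $e$ store $w_e$ and $y_e$, and update them by the same formulas from the same data. These numbers are never sent. Every right-hand side has the form $A^\top f$, where the endpoints of $e$ know $f_e$, so it is computed locally. Computing $Ah$ takes one exchange between neighbors.

By (G1) and Lemma~\ref{lm:gap} we have $1/\poly(\Gamma)\le d\le m$. Thus the link weights and the nonzero eigenvalues of $L$ lie between $1/\poly(\Gamma)$ and $\poly(\Gamma)$. Rounding the link weights, $f$, and $h$ (shifted to vanish at the root) to $O(\log\Gamma)$ bits therefore adds only $1/\poly(\Gamma)$ to the error of a solve, for a polynomial of our choice. So a solve takes $\Ot(T+\log\Gamma)$ rounds, and by Lemmas~\ref{lm:estimate} and~\ref{lm:boost} so does an iteration. For the output we need $L^+A^\top x$ up to error $1/(\Gamma\sqrt m)$ in the $L$-norm, because $d\le m$. This takes $O(\log\Gamma)$ further calls to the solver.
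\end{proof}

\section{Analyzing a Single Iteration}\label{sec:step}

In this section we prove Lemma~\ref{lm:step}, and we assume its hypotheses throughout.

We first remove the estimates from the picture. Let $v$ be given by~\eqref{eq:boost} with $r$ in place of $\tilde r$, for the same $S$ and $\lambda$. Thus $v_e=\min\{\eps^2,\phi_e/(\lambda w_e)\}$ on $S$. There we have $1\le(r/\tilde r)^k\le(1+\eps^2)^k\le1+\eps$, so $\tilde v\le v\le(1+\eps)\tilde v$. By (G1) we also have $-\delta\le a-\tilde v\le0$ and $\norm{\delta\mathbf 1}_w\le2\eps^4$. Consequently $a\ge-\delta$, and
\begin{equation}\label{eq:sizes}
\begin{aligned}
\norm{v}_\infty,\ \norm{a}_\infty&=O(\eps^2),&\qquad \norm{a-v}_\infty&=O(\eps^3),\\
\norm{v}_w,\ \norm{a}_w&=O(\eps^3),&\qquad \norm{a-v}_w&=O(\eps^4).
\end{aligned}
\end{equation}
Second-order terms will be bounded by $\norm{f^2}_w\le\norm{f}_\infty\norm{f}_w$.

The first lemma describes the effect of the Newton step on $x$ and on $|z|$.

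\begin{lemma}\label{lm:newton}
The new state satisfies \textup{(G2)}. The vector $p=\ln|z'/z|$ satisfies
\[
-O(\eps^3)\le p\le O(\eps^2),\qquad \norm{p}_w=O(\eps^3),\qquad \norm{p}_w^2\le\ip{v}{p}_w+O(\eps^7).
\]
\end{lemma}
\begin{proof}
Let $\Delta=y'-y=\delta y+Ah$ and $\omega=(z'-z)/z=(wa+i\Delta)/z$. The real and imaginary parts of $\omega$ are
\[
\alpha=\frac{w^2a+y\Delta}{|z|^2}\qquad\text{and}\qquad\xi=d\,(\Delta-ya).
\]
The vector $b$ in line~\ref{line:newton} is chosen such that $A^\top(x+\xi)=Lh-b$. Hence
\begin{equation}\label{eq:residual}
\norm{A^\top(x+\xi)}_{L^+}\le\eps^5,\qquad\text{and by (G2),}\qquad\norm{A^\top\xi}_{L^+}\le2\eps^4 .
\end{equation}

\emph{Size of the step.} As $dy^2\le w$, we have $\norm{yf}_d\le\norm{f}_w$ for every $f$. By Lemma~\ref{lm:basic}(b) and (G2), $\norm{b}_{L^+}\le\norm{a-\delta}_w+\eps^4=O(\eps^3)$. So $\norm{Ah}_d=\norm{h}_L=O(\eps^3)$, and therefore
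\[
\norm{\Delta/z}_w=\norm{\Delta}_d=O(\eps^3),\qquad \norm{\xi}_{1/d}=\norm{\Delta-ya}_d=O(\eps^3).
\]
Lemma~\ref{lm:basic}(a) and (G3) give the entrywise bound $|\Delta/z|\le\delta+\sqrt r\,\norm{h}_L=O(\eps^3)$. Since $|\omega|\le|a|+|\Delta/z|$ and $\alpha\ge-\delta-|\Delta/z|$, we get
\[
\norm{\omega}_\infty=O(\eps^2),\qquad\norm{\omega}_w=O(\eps^3),\qquad\alpha\ge-O(\eps^3).
\]
Now $p=\ln|1+\omega|=\alpha+O(|\omega|^2)$. This proves the first two claims on $p$, and shows that $\norm{p-\alpha}_w=O(\eps^5)$.

\emph{The third claim on $p$.} Taking real parts in $z|\omega|^2=(wa+i\Delta)\bar\omega$ gives $w|\omega|^2=wa\alpha+\Delta\xi$. Summing over the arcs, we find
\[
\norm{\alpha}_w^2\le\ip{a}{\alpha}_w+\Delta^\top\xi .
\]
By~\eqref{eq:residual}, the last term satisfies
\[
\Delta^\top\xi=\delta y^\top\xi+h^\top A^\top\xi\le\norm{\delta y}_d\norm{\xi}_{1/d}+\norm{h}_L\norm{A^\top\xi}_{L^+}=O(\eps^7).
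\]
Replacing $a$ by $v$ and $\alpha$ by $p$ costs another $O(\eps^7)$, by~\eqref{eq:sizes} and Cauchy--Schwarz.

\emph{Condition \textup{(G2)}.} We have $x'-x=\arg(1+\omega)=\arctan(\xi/(1+\alpha))$, so $|x'-x-\xi|\le O(\eps^2)|\xi|$. By~\eqref{eq:residual} and Lemma~\ref{lm:basic}(b),
\[
\norm{A^\top x'}_{L^+}\le\eps^5+O(\eps^2)\norm{\xi}_{1/d}=O(\eps^5).
\]
Finally $d'=d(1+a)\exp(-2p)\ge d/2$, so replacing $L$ by $L'$ increases this norm by a factor of at most $\sqrt2$. For large $C$ the result is at most $\eps^4$.
\end{proof}

The second lemma is the precise form of~\eqref{eq:idea}.

\begin{lemma}\label{lm:loads}
There is a vector $g$ with $r'\le r\exp(g)$ and
\[
g\le O(\eps^3),\qquad\norm{g}_\sigma=O(\eps^3),\qquad\ip{v}{g}_w\le O(\eps^7).
\]
\end{lemma}
\begin{proof}
Let $\psi=d/d'-1=\exp(2p)/(1+a)-1=2p-a+O(p^2+a^2)$. By Lemma~\ref{lm:basic}(d),
\[
r'/r=\exp(-2p)\,R'/R\le\exp(-2p)(1+N\psi)\le\exp(g),\qquad\text{where } g:=N\psi-2p .
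\]
Condition (G3) says that $\sigma\le2w$. So~\eqref{eq:sizes} and Lemma~\ref{lm:newton} give $\norm{p}_\sigma,\norm{\psi}_\sigma=O(\eps^3)$ and $\norm{\psi-(2p-v)}_\sigma=O(\eps^4)$. The first two claims now follow from Lemma~\ref{lm:basic}(c) and $p\ge-O(\eps^3)$.

For the third claim, put $\bar v=v/r$. As $r\ge1$ on $S$, we have $0\le\bar v\le v$. By Lemma~\ref{lm:basic}(c),
\[
\ip{v}{N\psi}_w=\bar v^\top K\psi=\bar v^\top K(2p-v)+O(\eps^7).
\]
The matrix $K$ is entrywise nonnegative and positive semidefinite, so we can complete the square:
\[
\bar v^\top K(2p-v)\le2\bar v^\top Kp-\bar v^\top K\bar v\le p^\top Kp\le\norm{p}_\sigma^2\le2\norm{p}_w^2 .
\]
By Lemma~\ref{lm:newton} the right side is at most $\ip{v}{2p}_w+O(\eps^7)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:step}]
Condition (G2) is part of Lemma~\ref{lm:newton}. For (G1), note that $w'=(1-\delta+\tilde v)w+\delta/m\ge1/m$. Since $S$ has weight at most $n$, Cauchy--Schwarz gives $\sum_ew_e\tilde v_e\le\eps^3\sqrt n$. Using $\delta n/\eps^2=2\eps^3\sqrt n$, we get
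\[
\norm{w'}_1\le(1-\delta)n/\eps^2+\eps^3\sqrt n+\delta\le n/\eps^2 .
\]

We turn to the potential. By Lemma~\ref{lm:loads} we have $\phi'\le\phi\exp(\theta)$, where $\theta=kg-\ln(1+a)$. That lemma, \eqref{eq:sizes}, and $k\eps=1/C$ give
\begin{equation}\label{eq:theta}
\theta\le O(\eps^2/C)-v,\qquad\norm{\theta}_\sigma=O(\eps^2/C),\qquad\ip{v}{\theta}_w\le O(\eps^6/C)-\norm{v}_w^2 .
\end{equation}
In particular $\theta\le1/2$, so $\exp(\theta)\le2$ and $\exp(\theta)-1\le\theta+\theta^2$.

An arc $e\notin S$ has $r_e\le1+\eps^2$, hence $\phi_e\le2m$. These arcs increase $\Phi$ by at most $2m^2$ in total.

Now let $e\in S$. If $v_e<\eps^2$, then $\phi_e=\lambda w_ev_e$. If $v_e=\eps^2$, then $\phi_e\ge\lambda w_ev_e$, and $\theta_e\le0$ by~\eqref{eq:theta}. In both cases
\[
\phi'_e-\phi_e\le\phi_e(\exp(\theta_e)-1)\le\lambda w_ev_e(\exp(\theta_e)-1)\le\lambda w_ev_e(\theta_e+\theta_e^2).
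\]
We sum over $S$, using $wv\le\eps^2\sigma$ and~\eqref{eq:theta}:
\[
\sum_{e\in S}(\phi'_e-\phi_e)\le\lambda\big(\ip{v}{\theta}_w+\eps^2\norm{\theta}_\sigma^2\big)\le\lambda\big(O(\eps^6/C)-\norm{v}_w^2\big).
\]
If $\lambda=1$, this is at most $1$. Otherwise $\norm{v}_w\ge\norm{\tilde v}_w\ge\eps^3/3$ by Lemma~\ref{lm:boost}, and the bound is negative for large $C$. Thus $\Phi'\le\Phi+2m^2+1\le\Phi+3m^2$.
\end{proof}

\appendix
\section{Minimum Cost Flow}\label{app:flow}

We now deduce Theorem~\ref{thm:flow} from Theorem~\ref{thm:LP}. Write $u$ for the capacities and $q$ for the costs. A \emph{flow of value $F$} is a vector $0\le f\le u$ with net outflow $F$ at $s$, $-F$ at $t$, and $0$ elsewhere. For integers $F$ and $u_e$, these flows form a polytope with integral vertices.

If $\log M>|E|$, one node can collect the input and distribute an optimal flow in $\Ot(D+\log^2M)$ rounds. So assume that $\log M\le|E|$.

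\begin{lemma}\label{lm:value}
Let $0\le F\le|E|M$ be an integer. With high probability, in $\Ot(\sqrt n\,(T+\log M)\log M)$ rounds we can compute a minimum cost flow of value $F$ in $G$, or decide that there is no flow of this value.
\end{lemma}
\begin{proof}
Let $m=|E|+2(n-1)\ge3$ and $U=m^2M$.

\emph{Auxiliary arcs.} Send $u_e/2$ over every arc of $G$. There is a unique way to add flow on the links of the BFS tree such that all net outflows are those of a flow of value $F$. The amounts are half-integers of size at most $F+|E|M/2\le\frac32mM$, and summing up the tree finds them in $\Ot(D\log M)$ rounds. If a tree link has to carry $\gamma\ge0$ in some direction, we add an arc of capacity $U+2\gamma$ in that direction and an arc of capacity $U$ in the opposite direction. Both get cost $2mM^2$.

The resulting graph $H$ has $m$ arcs, each of capacity at most $2U$. Extending $u$ and $q$ to $H$, the vector $u/2$ is a flow of value $F$. A flow in $G$ costs less than $mM^2$, while an integral flow that uses an auxiliary arc costs more. So it suffices to find an integral minimum cost flow of value $F$ in $H$. It avoids the auxiliary arcs if and only if $G$ has a flow of value $F$, and in that case it is optimal for $G$. We can check which case holds in $O(D)$ rounds.

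\emph{A unique optimum.} For a constant $\kappa$, let $Y=2mUn^\kappa$. Replace each cost $q_e$ by $\hat q_e=(2mUY+1)q_e+\rho_e$, where the $\rho_e\in\{1,\dots,Y\}$ are independent and uniform. Every flow has $0\le\rho^\top f\le2mUY$, so an integral optimum for $\hat q$ is optimal for $q$.

Fix all costs except $\hat q_e$. As a function of $\hat q_e$, the optimal cost is concave and piecewise linear with slopes in $\{0,\dots,2U\}$. Hence it has at most $2U$ breakpoints. Two optimal flows can differ on $e$ only if $\hat q_e$ is a breakpoint. So with probability at least $1-2mU/Y=1-n^{-\kappa}$ there is a unique optimum $f^*$, and it is integral.

\emph{The linear program.} Let $B$ be the incidence matrix of $H$. The substitution $f=u\,(\frac12+\frac x\pi)$ identifies the flows of value $F$ with the feasible points of~\eqref{eq:LP}. With $c=u\hat q$, the cost of $f$ is $c^\top x/\pi$ plus a constant. We choose $\Gamma=\poly(nM)$ to be at least $8U$ and $\norm{c}_1$. Then $\log\Gamma=O(m)$.

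\emph{Initial weights.} Put $w_e=2$ on the auxiliary arcs and $w_e=1/m$ on $E$, so that $\norm{w}_1\le4n$. Leverage scores are at most $1$, which settles the auxiliary arcs. In the Laplacian $A^\top\diag(1/w)A$, arc $e$ has conductance $u_e^2/w_e$, and its leverage score is this conductance times the effective resistance between its endpoints. Each tree link has total conductance at least $U^2$, so by Thomson's principle the effective resistance between any two nodes is at most $n/U^2$. An arc $e\in E$ therefore has leverage score at most $mM^2\cdot n/U^2=n/m^3\le w_e/2$.

\emph{Rounding.} Theorem~\ref{thm:LP} now applies and takes the stated number of rounds. Its output corresponds to a vector within $\ell_\infty$-distance $2U/(\pi\Gamma)<1/4$ of a flow $\bar f$ of value $F$ with $\hat q^\top\bar f\le\hat q^\top f^*+1/\Gamma$. Write $\bar f$ as a convex combination of integral flows of value $F$. Each of them other than $f^*$ costs at least $\hat q^\top f^*+1$, so their coefficients sum to at most $1/\Gamma$. Hence $\norm{\bar f-f^*}_\infty\le2U/\Gamma\le1/4$, and rounding each entry to the nearest integer gives $f^*$.
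\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The maximum flow value is an integer in $[0,|E|M]$, and every smaller nonnegative value is attained by scaling a maximum flow. A binary search with $O(\log(nM))\le\poly(n)$ applications of Lemma~\ref{lm:value} thus finds this value, together with a minimum cost flow attaining it. With high probability all applications succeed. The total number of rounds is $\Ot(\sqrt n\,(T+\log M)\log^2M)$.
\end{proof}

\end{document}
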